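\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\numberwithin{equation}{section}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{corollary}[equation]{Corollary}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{remark}[equation]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\M}{\overline{M}}
\newcommand{\sL}{\mathfrak{sl}}
\newcommand{\Nef}{\operatorname{Nef}}
\newcommand{\Sym}{\operatorname{Sym}}
\newcommand{\Adm}{\operatorname{Adm}}
\newcommand{\Face}{\operatorname{Face}}
\newcommand{\one}{\mathbf{1}}

\begin{document}

\title{Extremal $\sL_2$ conformal blocks divisors on $\M_{0,n}$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the smallest face of the nef cone of $\M_{0,n}$ containing an $\sL_2$ conformal blocks divisor of arbitrary level and weights. We classify the divisors that span extremal rays, and those whose symmetrizations span extremal rays of the symmetric nef cone.
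\end{abstract}

\maketitle

\section{Introduction}

A contraction of $\M_{0,n}$ onto a projective variety singles out a face of the nef cone. Extremal rays spanned by semiample divisors give contractions onto varieties of Picard number one. For large $n$, few faces are understood. The F-conjecture would describe all of them in terms of the one-dimensional boundary strata, called F-curves, but a counterexample has recently been announced \cite{False}.

Fakhruddin \cite{Fakh} showed that conformal blocks provide a large supply of base point free divisors. For $\sL_2$, such a divisor $\D(\ell,\lambda)$ depends on a level $\ell\ge1$ and on integer weights $0\le\lambda_i\le\ell$. Alexeev, Gibney and Swinarski studied the family $\D_\ell=\D(\ell,(1,\dots,1))$ for $n=2g+2$ and $1\le\ell\le g$. They proved that each $\D_\ell$ lies on the boundary of the symmetric nef cone $\Nef(\M_{0,n}/S_n)$, and that $\D_1,\D_2,\D_{g-1},\D_g$ span extremal rays of that cone \cite[Thm.~6.1]{AGS}.

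In this paper we decide extremality for all levels and all weights, in both the full and the symmetric nef cone. We first show that the smallest face of $\Nef(\M_{0,n})$ containing $\D(\ell,\lambda)$ is cut out by the F-curves of degree zero, and that these curves impose all the linear conditions on it. The face is the nef cone of the image of the associated contraction (Theorem \ref{face}).

Zero weights only pull a divisor back along a forgetful map. So let $\lambda_1\ge\dots\ge\lambda_n\ge1$ and $n\ge5$, and write $|\lambda|=\sum\lambda_i$. We prove that a nonzero $\D(\ell,\lambda)$ spans an extremal ray of $\Nef(\M_{0,n})$ in exactly the following cases (Theorem \ref{extremal}); exponents denote repeated entries.
\begin{itemize}
\item $|\lambda|=2\ell+2$, and the weights satisfy an explicit rank condition.
\item $\lambda_1+\lambda_n\ge|\lambda|/2$. The ray is that of $\psi_1$.
\item $\lambda=(\ell^n)$.
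\item $\lambda=(1^n)$, and either $\ell=2$ or $n=2\ell+4$.
\item $\lambda=(\ell^{n-4},(\ell/2)^4)$ and $n\ge7$.
\end{itemize}
In particular, the four rays of \cite{AGS} are extremal in the full nef cone, whose dimension is exponential in $n$. For $3\le\ell\le g$, the face of $\D_\ell$ has dimension exactly $\lfloor(g-\ell)/2\rfloor+1$ (Theorem \ref{ones}). The last family of rays in the list appears to be new.

We also find all extremal rays of $\Nef(\M_{0,n}/S_n)$ that lie in the cone generated by $\sL_2$ divisors (Theorem \ref{symmetric}). For even $n$, they are the four rays of \cite{AGS} and the rays of certain symmetrized GIT divisors $\Psi_t$ with $2\le t\le (n-1)/5$. For odd $n$, the four rays are replaced by two others.

The closest earlier work is the following. Swinarski \cite{Sw} used Faber's list of the extremal rays of $\Nef(\M_{0,6})$ to decide which of them come from $\sL_2$, and he excluded one symmetric ray for $n=9$. Gibney, Jensen, Moon and Swinarski \cite{GJMS} identified the morphisms given by the $\D_\ell$ with maps to Veronese quotients. The fact that $\D_{\ell+2}$ lies in the face of $\D_\ell$ for $\ell\ge3$ can be read off from their description. When $|\lambda|=2\ell+2$, the divisors come from the GIT quotients of $(\mathbb P^1)^n$ \cite[Thm.~4.5]{Fakh}, which were studied by Alexeev and Swinarski \cite{AS}; our $\Psi_t$ is a multiple of their $V(\frac1{n-t},n)$. Choi \cite{Choi} proved that the $\psi$ classes are extremal. Extending a result of Alexeev \cite[Prop.~4.6]{Fakh}, he also showed that F-curves detect which line bundles descend along the contractions of Kapranov, Keel and Knudsen.

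We borrow two ideas. The first is to encode divisors by functions on subsets and to look for boundary representatives that avoid a given locus, as in the work of Fedorchuk \cite{Fed}. The second is to multiply conformal blocks of level one, as in the work of Manon \cite{Manon}. For general weights we obtain the dimension of the face as the corank of an explicit set of F-curves, not as a closed formula, and we do not treat other Lie algebras.

\textit{Outline of paper:}
Section \ref{sec:div} fixes notation and proves a criterion for divisors to descend along a contraction. Section \ref{sec:cb} collects what we need about conformal blocks, and Section \ref{sec:curves} finds the curves of degree zero. The faces are determined in Section \ref{sec:morph}. The two classifications are proved in Sections \ref{sec:position} and \ref{sec:sym}.

\section{Divisors and curves on $\M_{0,n}$}\label{sec:div}

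We work over $\C$ and with real divisor classes. Put $[n]=\{1,\dots,n\}$. For a vector $c$ we write $c(I)=\sum_{i\in I}c_i$ and $|c|=\sum c_i$. The indicator vector of $S$ is $\one_S$, and $e_i=\one_{\{i\}}$. A set is \emph{even} or \emph{odd} according to its cardinality.

\subsection{Divisor classes}
A \emph{split function} on a finite set is a real function $f$ on its subsets with $f(\emptyset)=0$ and $f(I)=f(I^c)$. Put $o_S(I)=\frac12(1-(-1)^{|I\cap S|})$. By Fourier expansion, the $o_S$ with $S$ even and nonempty form a basis of the split functions. A \emph{cut function} is a combination $f=\sum w_{ij}o_{\{i,j\}}$. Its coefficients are given by
\begin{equation}\label{w}
2w_{ij}=f(\{i\})+f(\{j\})-f(\{i,j\}).
\end{equation}

A split function on $[n]$ defines the class $E_f=\sum_i f(\{i\})\psi_i-\sum f(I)\delta_I$, where each boundary divisor $\delta_I=\delta_{I^c}$ is counted once. Every class has this form, and $E_f=0$ if and only if $f$ is a cut function \cite{Keel,Fed}. So each class has a unique \emph{normalized} representative, for which the right side of \eqref{w} vanishes for all $i\neq j$.

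An F-curve $F_{I,J,K,L}$ is indexed by a partition of $[n]$ into four nonempty \emph{legs}. The F-curves span the space of curve classes, and by \cite{GKM}
\begin{equation}\label{EF}
\begin{split}
E_f\cdot F_{I,J,K,L}={}&f(I)+f(J)+f(K)+f(I\cup J\cup K)\\
&-f(I\cup J)-f(I\cup K)-f(J\cup K).
\end{split}
\end{equation}
The right side vanishes identically if $L$ is empty.

\begin{lemma}\label{additive}
Let $f$ be normalized and $A\subsetneq[n]$. If $E_f$ vanishes on every F-curve with three legs contained in $A$, then $f(I)=\sum_{i\in I}f(\{i\})$ for all $I\subset A$.
\end{lemma}

\begin{proof}
Use \eqref{EF} and induction on $|I|$.
\end{proof}

\subsection{Vertices and faces}
A \emph{vertex} $v$ is a partition of $[n]$ into at least three nonempty legs. Each vertex of the dual tree $T$ of a stable curve gives such a partition, and the closed stratum of $T$ is $\prod_{v\in T}\M_{0,v}$. The restriction of $E_f$ to this stratum is a sum of classes $E_f|_v$ on the factors. The class $E_f|_v$ is represented by the restriction of $f$ to unions of legs of $v$.

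A curve in $\M_{0,v}$ is \emph{interior} if it is irreducible and meets $M_{0,v}$. Let $C\subset\M_{0,n}$ be an irreducible curve whose general point has tree $T$. Its projection $C_v$ to each factor is a point or an interior curve. A nef class $D$ has degree zero on $C$ if and only if $D|_v\cdot C_v=0$ for all $v\in T$.

For nef $D$, let $\Face(D)$ be the smallest face of $\Nef(\M_{0,n})$ containing $D$. It consists of the nef classes $E$ such that $D-\epsilon E$ is nef for some $\epsilon>0$. It is contained in the vector space
\[
W(D)=\{E: E\cdot F=0\text{ for every F-curve $F$ with }D\cdot F=0\}.
\]

\subsection{A descent criterion}
Let $D$ be semiample, and let $\phi:\M_{0,n}\to X$ be its contraction, so that $\phi_*\mathcal O=\mathcal O_X$ and $D$ is the pullback of an ample class. For a fiber $Z$ of $\phi$, let $\Sigma(Z)$ consist of the singletons, their complements, and the sets $I$ for which $\delta_I$ meets $Z$. Call $Z$ \emph{good} if every split function $f$ with $E_f\in W(D)$ agrees on $\Sigma(Z)$ with a cut function.

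\begin{lemma}\label{descent}
If all fibers are good, then $W(D)=\phi^*N^1(X)$ and
\[
\Face(D)=W(D)\cap\Nef(\M_{0,n})=\phi^*\Nef(X).
\]
In particular, $\Face(D)$ spans $W(D)$.
\end{lemma}

\begin{proof}
The space $W(D)$ is defined over $\mathbb Q$. Let $E$ be a rational class in it. For each fiber $Z$, a multiple of $E$ is linearly equivalent to a combination of boundary divisors disjoint from $Z$. This multiple is trivial over a neighborhood of $\phi(Z)$. Finitely many of these neighborhoods cover $X$, so a multiple of $E$ is the pullback of a line bundle on $X$. Clearly $\phi^*N^1(X)\subset W(D)$. The other assertions follow because $D$ comes from an ample class.
\end{proof}

\begin{proposition}\label{good}
Let $Z$ be a fiber. Suppose that for every vertex $v$ with all legs in $\Sigma(Z)$, the class $D|_v$ is either zero or positive on all interior curves. Then $Z$ is good.
\end{proposition}

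\begin{proof}
Let $y\in Z$ have tree $T_y$. Collapsing a subtree $A$ of $T_y$ gives a vertex with legs in $\Sigma(Z)$, which we also denote by $A$. Call $A$ \emph{trivial} if $D|_A=0$. Subtrees of trivial subtrees are trivial.

We claim that if two trivial subtrees $A$ and $B$ share a vertex, then $A\cup B$ is trivial. We use induction on $|A\triangle B|$, and may assume that neither contains the other. Suppose first that some leg of $A\cap B$ is a leg of $A\cup B$. Consider the map on $\M_{0,A\cup B}$ that forgets this leg, and its fiber through the point given by $y$. Along each component of this fiber, the leg moves on a component belonging to $A$ or to $B$. Only the subcurve $A$, respectively $B$, changes, so $D$ has degree zero on the fiber. The general fiber is then an interior curve of degree zero, and the hypothesis shows that $A\cup B$ is trivial.

Otherwise every leg of $A\cap B$ is an edge of $A$ or of $B$. There are at least three legs, so we may assume that two are edges of $A$. Let $A'$ be the union of $A\cap B$ and the branch of $A$ through one of these two edges. By induction $A'\cup B$ is trivial, and by induction again so is $A\cup(A'\cup B)$. This proves the claim.

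Now choose $x\in Z$ whose tree $T$ has as few edges as possible. In the closed stratum of $T$, let $Z_0$ be the product of the factors $\M_{0,v}$ for trivial $v$, with the other coordinates fixed at those of $x$. Then $Z_0\subset Z$. If $Z_0\ne Z$, then by connectedness some irreducible curve $C\subset Z$ meets $Z_0$ at a point $y$ and is not contained in $Z_0$. Let $T'$ be the tree of its general point. By hypothesis, $C$ has constant moduli at the nontrivial vertices of $T'$. So both $T$ and $T'$ arise from $T_y$ by collapsing trivial subtrees. By the claim, so does the tree $T''$ obtained by collapsing all the edges involved. The corresponding product through $y$ lies in $Z$ and contains both $Z_0$ and $C$. Minimality gives $T''=T$, so this product is $Z_0$, a contradiction. Thus $Z=Z_0$.

Up to complements, $\Sigma(Z)$ therefore consists of the legs of the vertices of $T$ and of unions of legs at a trivial vertex. Let $E_f\in W(D)$. At a trivial vertex $v$, all F-curves have degree zero for $D$, so $E_f|_v=0$. Hence $f$ restricts to a cut function on the set of legs of $v$. At any other vertex, some cut function agrees with $f$ on the single legs, since there are at least three of them.

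It remains to glue these cut functions along the edges of $T$. Let $q'$ and $q''$ be cut functions on $A\sqcup\{*\}$ and $B\sqcup\{*\}$, with coefficients $w'$ and $w''$ and with the same value on $\{*\}$. Choose a matrix $(w_{ab})_{a\in A,b\in B}$ with row sums $w'_{a*}$ and column sums $w''_{b*}$. Together with the coefficients inside $A$ and inside $B$, it defines a cut function on $A\sqcup B$. This function equals $q'$ on subsets of $A$ and $q''$ on subsets of $B$. Induction on the number of edges finishes the proof.
\end{proof}

\section{Conformal blocks}\label{sec:cb}

\subsection{Standard facts}
Fix a level $\ell$. For a vector $\lambda$ of integers in $[0,\ell]$, let $r_\lambda$ be the rank of the associated $\sL_2$ bundle and $\D(\ell,\lambda)$ its first Chern class. For $J\subset I$, put
\[
\lambda^J(I)=\sum_{j\in J}(\ell-\lambda_j)+\sum_{i\in I\setminus J}\lambda_i .
\]
We use the following results.

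\begin{enumerate}
\item[(CB1)] The bundle is a quotient of the constant bundle of $\sL_2$-coinvariants \cite[Lemma 2.5]{Fakh}. It is pulled back along the map that forgets the points of weight zero.

\item[(CB2)] For a vertex $v=\{I_1,\dots,I_k\}$ and $\mu\in\{0,\dots,\ell\}^k$, put $m_\mu=\prod_j r_{(\lambda|_{I_j},\mu_j)}$. Factorization \cite{Fakh} gives $r_\lambda=\sum_\mu m_\mu r_\mu$ and $\D(\ell,\lambda)|_v=\sum_\mu m_\mu\D(\ell,\mu)$. We call $\mu$ \emph{admissible} if $m_\mu>0$.

\item[(CB3)] One has $r_\lambda>0$ if and only if $|\lambda|$ is even and $\lambda^J([n])\ge\ell$ for all odd $J\subset[n]$; see \cite{RW} and \cite[\S3]{Sw}.

\item[(CB4)] Regard invariants in $\bigotimes\Sym^{\lambda_i}\C^2$ as polynomials in $n$ affine coordinates. They are homogeneous of degree $|\lambda|/2$. At a point $z\in\C^n$ with distinct coordinates, the dual of the quotient in (CB1) is the space $V_{\ell,\lambda}(z)$ of invariants vanishing at $z$ to order at least $|\lambda|/2-\ell$ \cite[\S1, Lemma 1.3]{LV}. In particular, $\D(\ell,\lambda)=0$ if $|\lambda|\le2\ell$.

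\item[(CB5)] For even $S$, the level one bundle with weights $\one_S$ has rank one. For $|S|\ge4$, its class $H_S$ has degree $1$ on an F-curve if all four legs meet $S$ in odd sets, and degree $0$ otherwise. Thus $H_S=\frac14E_{o_S}$. On $\M_{0,S}$, it is a combination of all the boundary divisors with positive coefficients \cite[\S\S4--5]{AGS}.
\end{enumerate}

\begin{lemma}\label{rank}
\begin{enumerate}
\item One has $r_\mu>0$ if and only if $\mu=\one_{S_1}+\dots+\one_{S_\ell}$ for some even, possibly empty, sets $S_t$.
\item One has $r_\mu>0$ if $|\mu|=2\ell$, or if $|\mu|=2\ell+2$ and at least four entries are nonzero.
\end{enumerate}
\end{lemma}

\begin{proof}
The inequalities in (CB3) are additive in $(\ell,\mu)$, which gives one direction of (1). For the converse with three entries, take $(\mu_i+\mu_j-\mu_k)/2$ copies of each pair $\{i,j\}$ and add empty sets. In general, use factorization and induction. At a node of weight $\alpha$, exactly $\alpha$ of the sets on each side contain the node. Match these with each other, match the remaining sets with each other, take unions, and delete the node. Part (2) follows from (CB3), by checking $|J|=1$, $|J|=3$ and $|J|\ge5$ separately.
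\end{proof}

\subsection{Interior curves}
The next statement is related to \cite[Conj.~5.6]{GJMS}.

\begin{proposition}\label{interior}
Suppose that $r_\mu>0$ and $|\mu|\ge2\ell+2$. Then the support of $\mu$ has at least four elements. An interior curve $C$ has $\D(\ell,\mu)\cdot C=0$ if and only if it is contracted by the map forgetting the points of weight zero.
\end{proposition}

\begin{proof}
Write $\mu=\sum\one_{S_t}$ as in Lemma \ref{rank}. Some $S_t$ has at least four elements. If another set is empty, move two elements of $S_t$ into it. In this way we obtain a decomposition with no empty sets.

Let $S$ be even and nonempty. A nonzero invariant $p$ of weights $\one_S$ vanishes to order at most $|S|/2-1$ at any point $z$ with distinct coordinates. Otherwise, by invariance, its order would equal its degree at each point $(1/(z_i-u))_{i\in S}$ with $u\in\C$ general. Then $p$ would be unchanged by translation along these vectors. They span $\C^S$, so $p$ would be constant, which is impossible.

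Now suppose that $\D(\ell,\mu)\cdot C=0$. By (CB1), the space $V_{\ell,\mu}(z)$ is constant along $C$. Take any decomposition with no empty sets and two points $z,z'$ of $C$ in the interior. Let $p_t$ span $V_{1,\one_{S_t}}(z)$. The product $\prod p_t$ lies in $V_{\ell,\mu}(z)=V_{\ell,\mu}(z')$, so its order at $z'$ is at least $\sum(|S_t|/2-1)$. By the bound above, each $p_t$ lies in $V_{1,\one_{S_t}}(z')$. Hence $H_{S_t}\cdot C=0$ whenever $|S_t|\ge4$. Since $M_{0,S_t}$ is affine, (CB5) shows that the image of $C$ in $\M_{0,S_t}$ is a point.

Let $S_1$ be a largest set in the decomposition, and let $j\notin S_1$ be in the support, say $j\in S_2$. There is an element $i\in S_1\setminus S_2$, and exchanging $i$ and $j$ gives another decomposition. So the cross-ratio of $j$ with three points of $S_1$ is constant on $C$. Thus the configuration of the whole support is constant. The converse is (CB1).
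\end{proof}

\begin{corollary}\label{critical}
Let $|\lambda|=2\ell+2$, with zero weights allowed, and let $v$ be a vertex. If some leg has $\lambda(I)\ge\ell+1$, then $\D(\ell,\lambda)|_v=0$. Otherwise this class is positive on every interior curve along which the cross-ratio of four legs of positive weight varies.
\end{corollary}

\begin{proof}
In the first case every admissible $\mu$ has $|\mu|\le2\ell+1$. In the second case apply Lemma \ref{rank}(2) and Proposition \ref{interior} to the admissible vector $(\lambda(I))_{I\in v}$.
\end{proof}

\section{Intersecting the divisors with curves}\label{sec:curves}

In Sections \ref{sec:curves}--\ref{sec:position} we assume that all $\lambda_i$ are positive and that $r_\lambda>0$. We put
\[
D=\D(\ell,\lambda),\qquad P=\{i:\lambda_i=\ell\},\qquad Q=[n]\setminus P.
\]
By (CB4) and Proposition \ref{interior}, $D\neq0$ if and only if $|\lambda|\ge2\ell+2$.

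Let $\Adm(I)=\{\alpha:r_{(\lambda|_I,\alpha)}>0\}$, a nonempty set. By (CB3), it consists of the integers $\alpha\equiv\lambda(I)\bmod 2$ in $[0,\ell]$ such that $\alpha\le\lambda^J(I)$ for all even $J\subset I$ and $\alpha\ge\ell-\lambda^J(I)$ for all odd $J\subset I$. Let $\ell_I\in\{\ell-1,\ell\}$ have the parity of $\lambda(I)$. The largest element of $\Adm(I)$ is
\begin{equation}\label{b}
b(I)=\min\Big(\ell_I,\ \min_{J\subset I\text{ even}}\lambda^J(I)\Big).
\end{equation}
For a vertex $v$, put $b(v)=\sum_{I\in v}b(I)$; this number is even. Call a pair $\{i,j\}$ \emph{heavy} if $\lambda_i+\lambda_j\ge\ell+2$. The description of $\Adm(I)$ has three consequences.
\begin{itemize}
\item If $I\subset P$, then $\Adm(I)$ is $\{0\}$ for even $I$ and $\{\ell\}$ for odd $I$.
\item If $I\not\subset P$, then $\ell\ge2$ and every $\lambda^J(I)$ is positive. So $b(I)>0$. Moreover, $0\in\Adm(I)$ implies $2\in\Adm(I)$, and $\ell\in\Adm(I)$ implies $\ell-2\in\Adm(I)$.
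\item If $I$ contains no heavy pair, then $b(I)=\min(\ell_I,\lambda(I))$.
\end{itemize}

Call $I$ \emph{null} if $I$ or $I^c$ is an even subset of $P$. Null sets form a group under symmetric difference. Since $r_\lambda>0$, no singleton is null, $|Q|\ne1$, and $0\in\Adm(I)$ for every null $I$.

\begin{proposition}\label{curves}
Let $v$ be a vertex. If $b(v)\le2\ell$, or if fewer than four legs are non-null, then $D|_v=0$. Otherwise an interior curve has degree zero for $D|_v$ if and only if it is contracted by the map forgetting the null legs.
\end{proposition}

\begin{proof}
Write $v=\{I_1,\dots,I_k\}$. If $\mu$ is admissible and $r_\mu>0$, then $\mu_j$ lies in both $\Adm(I_j)$ and $\Adm(I_j^c)$. So $\mu_j=0$ for every null leg. By (CB2) and (CB4), this proves everything except the implication ``only if.''

Assume that $b(v)\ge2\ell+2$ and that at least four legs are non-null. Call $\mu$ \emph{active} if it is admissible, $r_\mu>0$, and $|\mu|\ge2\ell+2$. We first find an active vector. Start with an admissible $\mu$ with $r_\mu>0$. If it is not active, raise entries in steps of two until $|\mu|=2\ell$. If the support now has at least four elements, raise one more entry. If it has three, raise a zero entry at a non-null leg to $2$. In both cases Lemma \ref{rank}(2) applies. If the support has two elements, raise two such zero entries to $2$. The nonzero entries are then $(\ell,\ell,2,2)$, and Lemma \ref{rank}(1) applies.

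Let $\mu$ be active with support $S$, and let $j\notin S$ index a non-null leg. We find an active $\mu'$ whose support contains $j$ and three elements of $S$. If $\mu\ne\ell\one_S$, a decomposition of $\mu$ has two sets with an element $i\in S_1\setminus S_2$. Replacing them by $S_1\triangle\{i,j\}$ and $S_2\triangle\{i,j\}$ shows that $\mu'=\mu+2e_j$ is active. If $\mu=\ell\one_S$, note that $I_j^c\not\subset P$, because $0\in\Adm(I_j^c)$ and $I_j$ is non-null. Choose $i\ne j$ with $I_i\not\subset P$, and take
\[
\mu'=(\ell-2)\one_S+2\cdot\one_{S\triangle\{i,j\}}.
\]

On an interior curve of degree zero, Proposition \ref{interior} shows that the configurations indexed by the supports of $\mu$ and of all these $\mu'$ are constant. Hence so is the configuration of all the non-null legs.
\end{proof}

\begin{corollary}\label{Fcurves}
An F-curve has degree zero for $D$ if and only if the numbers $b(I)$ of its four legs sum to at most $2\ell$, or one of them is zero. In particular, the degree is zero if
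\begin{enumerate}
\item[(A)] three legs have total weight at most $\ell+1$; or
\item[(B)] two legs are single points of weight $1$, and the other two have weights congruent to $\ell+1$ modulo $2$.
\end{enumerate}
If $\ell\ge3$ and $|\lambda|>2\ell$, then an F-curve of degree zero with no heavy pair in any leg satisfies (A) or (B).
\end{corollary}

\begin{proof}
If the complement of a leg is an even subset of $P$, then one of the other three legs is even and has $b=0$. So the first assertion follows from Proposition \ref{curves}. In cases (A) and (B) the sum is even and at most $2\ell+1$.

For the last assertion, each leg has $b(I)=\min(\ell_I,\lambda(I))>0$, and some leg has weight greater than $\ell$. If exactly one does, we get (A). If two do, both must have $\ell_I=\ell-1$ and the other two must have $b=1$. This gives (B).
\end{proof}

\section{Morphisms defined by the divisors}\label{sec:morph}

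\begin{theorem}\label{face}
Let $\phi:\M_{0,n}\to X$ be the contraction defined by $D=\D(\ell,\lambda)$. Then
\[
W(D)=\phi^*N^1(X),\qquad \Face(D)=W(D)\cap\Nef(\M_{0,n})=\phi^*\Nef(X).
\]
Thus $\dim\Face(D)$ is the Picard number of $X$. It equals $2^{n-1}-\binom n2-1$ minus the dimension of the span of the F-curves of degree zero listed in Corollary \ref{Fcurves}.
\end{theorem}

To handle null sets we need a preliminary result.

\begin{lemma}\label{null}
Let $E\in W(D)$. If $|P|\ge3$, then $E$ is a combination of classes $H_S$ with $S\supset P$ or $S\cap P=\emptyset$. In all cases, $E$ has a representative $f$ with $f(I\cup G)=f(I)$ whenever $G$ is null and disjoint from $I$.
\end{lemma}

\begin{proof}
Represent $E$ by $f=\sum_{|S|\ge4}x_So_S$. There is nothing to prove if $|P|\le1$. Let $i,j\in P$ be distinct, and let $R=[n]\setminus\{i,j\}$. All F-curves with the leg $\{i,j\}$ have degree zero for $D$. By \eqref{EF}, the function $f(I\cup\{i,j\})-f(I)-f(\{i,j\})$ is therefore additive in $I\subset R$. On the other hand,
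\[
f(I\cup\{i,j\})-f(I)=\sum_{T\subset R\text{ odd},\ |T|\ge3}(x_{T\cup\{i\}}+x_{T\cup\{j\}})(-1)^{|I\cap T|}.
\]
An affine function of $\one_I$ has no Fourier terms with $|T|\ge2$. Hence $x_{T\cup\{i\}}=-x_{T\cup\{j\}}$ for all these $T$, and $f(I\cup\{i,j\})=f(I)$.

Suppose that $|P|\ge3$ and $\emptyset\ne S\cap P\ne P$. Then $S$ is one of three sets, any two of which differ by exchanging two elements of $P$. The three coefficients are pairwise opposite, so $x_S=0$. This proves both assertions when $|P|\ge3$. If $P=\{i,j\}$, choose $k\in R$ and add a multiple of $o_{\{i,k\}}-o_{\{j,k\}}$ to $f$ so that $f(\{i\})=f(\{j\})$. The required identity then holds for both $G=P$ and $G=P^c$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{face}]
By Lemma \ref{descent}, it suffices to show that each fiber $Z$ is good. If no member of $\Sigma(Z)$ is null, this follows from Propositions \ref{good} and \ref{curves}. We reduce to that case.

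Given a stable curve, delete the null edges from its tree. This partitions $[n]$ into \emph{blocks}, each of which is null. Say that $I$ \emph{cuts} a block $N$ if $\emptyset\ne I\cap N\ne N$. A null edge cuts no block. Any other edge cuts exactly one block, the one belonging to its component.

\emph{Step 1: the blocks are constant on $Z$.}
Let $C\subset Z$ be an irreducible curve with general tree $T$, and consider a new null edge at a special point of $C$. It divides the legs of a vertex $v\in T$ into two groups. If one group consists of null legs, the edge cuts no block of $T$. Otherwise each group contains at least two non-null legs, because null sets form a group. One group is contained in $P$, so its non-null legs have $b=\ell$. Hence $b(v)>2\ell$. By Proposition \ref{curves}, the cross-ratio of these four non-null legs is constant on $C$. But it degenerates at the special point, a contradiction. Step 1 follows since $Z$ is connected.

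\emph{Step 2: passing to a block.}
Let $N$ be a block with $|N|\ge4$. Let $\pi_N$ be the forgetful map to $\M_{0,N}$, and put $D_N=\D(\ell,\lambda|_N)$. The corresponding rank is positive because $N$ is null. We claim that $\pi_N(Z)$ lies in a single fiber $Z_N$ of the contraction defined by $D_N$.

Take $C$ and $T$ as above, and let $v\in T$ have at least three legs meeting $N$. These are precisely its non-null legs. If at least four legs meet $N$ and $b(v)>2\ell$, their configuration is constant on $C$. Suppose that $b(v)\le2\ell$. For each such leg $I$, the set $I\setminus N$ is null, so $\Adm(I\cap N)\subset\Adm(I)$. Therefore $D_N$ vanishes on the vertex induced by $v$. It follows that $D_N\cdot\pi_{N*}C=0$, which proves the claim.

For $y\in Z$, the tree of $\pi_N(y)$ has no edge that is null for $\lambda|_N$, since such an edge would come from a null edge cutting $N$. By Step 1 applied to $D_N$, no member of $\Sigma(Z_N)$ is null. So $Z_N$ is good.

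\emph{Step 3: assembling the blocks.}
Let $f$ represent a class in $W(D)$ as in Lemma \ref{null}. Its restriction $f_N$ to subsets of a block $N$ is a split function on $N$. If $|N|\ge4$, we check that $E_{f_N}\in W(D_N)$. Take an F-curve of degree zero for $D_N$. If $N^c$ is an even subset of $P$, adding it to a leg does not change $b$. Otherwise $N\subset P$, so one leg is even, and we add $N^c$ to a different leg. Either way we obtain an F-curve of degree zero for $D$, and \eqref{EF} gives the assertion.

Hence $f_N$ agrees with a cut function $q_N$ on $\Sigma(Z_N)$. If $|N|\le3$, then $f_N$ is itself a cut function, and we put $q_N=f_N$. Define $q(I)=\sum_Nq_N(I\cap N)$, and let $I\in\Sigma(Z)$. If $I$ cuts no block, then $f(I)=0=q(I)$. Otherwise it cuts a single block $N$, and $f(I)=f_N(I\cap N)=q(I)$. So $Z$ is good.
\end{proof}

\begin{remark}
If a weight $\lambda_i$ is zero, run the computation in Lemma \ref{null} with $\{i\}$ in place of $\{i,j\}$. It shows that every class in $W(D)$ is pulled back along the map forgetting $i$. So the face is pulled back as well, and Theorem \ref{face} and the classification below extend to zero weights.
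\end{remark}

\section{Position of the divisors in the nef cone}\label{sec:position}

By Theorem \ref{face}, a nonzero $D$ spans an extremal ray if and only if $\dim W(D)=1$.

\subsection{The divisors $\D_\ell$}

\begin{theorem}\label{ones}
Let $n=2g+2\ge6$ and $1\le\ell\le g$. Every class in $\Face(\D_\ell)$ is $S_n$-invariant. This face is a ray if $\ell\le2$. If $\ell\ge3$, it has dimension $\lfloor(g-\ell)/2\rfloor+1$, and the divisors $\D_{\ell+2k}$ with $\ell\le\ell+2k\le g$ form a basis of its span. Thus $\D_\ell$ is extremal, in either the full or the symmetric nef cone, if and only if $\ell\in\{1,2,g-1,g\}$.
\end{theorem}

\begin{proof}
The case $\ell=1$ is Lemma \ref{null} with $P=[n]$. Let $\ell\ge2$, and let $f$ be normalized with $E_f\in W(\D_\ell)$. Put $c_i=f(\{i\})$ and $u(I)=f(I)-c(I)$. By (A) and Lemma \ref{additive}, $u(I)=0$ for $|I|\le\ell+1$. By (B),
\[
u(K)+u(K\cup\{i,j\})=u(K\cup\{i\})+u(K\cup\{j\})
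\]
whenever $|K|\equiv\ell+1\bmod2$ and $1\le|K|\le n-3$.

Suppose that $u$ is constant on sets of size $k$, where $k\equiv\ell+1$ and $\ell+1\le k\le n-3$. For a set $T$ of size $k+2$, the sum $u(T\setminus\{i\})+u(T\setminus\{j\})$ does not depend on the pair $\{i,j\}\subset T$. So $u(T\setminus\{i\})$ does not depend on $i$. Hence $u$ is constant on sets of size $k+1$, and then on sets of size $k+2$. By induction, $u(I)$ depends only on $|I|$ for $|I|\le n-2$. Applying $f(I)=f(I^c)$ to pairs shows that $c$ is constant. So $f$ is a function of $|I|$.

Put $d_x=f(x+1)-2f(x)+f(x-1)$. These numbers determine $f$, and $d_x=d_{n-x}$. We have shown that $d_x=0$ if $x\le\ell$ or $x\equiv\ell\bmod 2$. This leaves $\lfloor(g-\ell)/2\rfloor+1$ parameters. For $\ell\ge3$, Corollary \ref{Fcurves} shows that each $\D_{\ell+2k}$ lies in $W(\D_\ell)$, and these divisors are independent by \cite[\S4]{AGS}.

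For $\ell=2$, every F-curve with four odd legs has degree zero. Legs of sizes $1,3,x,n-4-x$, with $x$ odd, give $d_{x+1}+d_{x+2}+d_{x+3}=d_1+d_2+d_3$. That is, $d_{x+2}=d_3$, and only one parameter remains.
\end{proof}

\subsection{Arbitrary weights}
From now on in this section, $n\ge5$, $\lambda_1\ge\dots\ge\lambda_n\ge1$ and $D\ne0$. Let $h$ be the number of heavy pairs. Let $\rho$ be the dimension of the span of the vectors $\one_I-\one_{I^c}$ with $\lambda(I)=|\lambda|/2$.

\begin{theorem}\label{extremal}
The divisor $D=\D(\ell,\lambda)$ spans an extremal ray of $\Nef(\M_{0,n})$ if and only if one of the following holds:
\begin{enumerate}
\item $|\lambda|=2\ell+2$ and $\rho+h=n-1$;
\item $\lambda_1+\lambda_n\ge|\lambda|/2$;
\item $\lambda=(\ell^n)$;
\item $\lambda=(1^n)$, and either $\ell=2$ or $n=2\ell+4$;
\item $\lambda=(\ell^{n-4},(\ell/2)^4)$ and $n\ge7$.
\end{enumerate}
In cases (2), (3) and (5), the ray is spanned respectively by
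\[
\psi_1,\qquad H_{[n]},\qquad \sum_{R\subset Q,\ |R|\equiv n\bmod 2}H_{P\cup R}-H_Q .
\]
\end{theorem}

We first treat the critical level, where the answer is the Picard number of a GIT quotient.

\begin{lemma}\label{GIT}
If $|\lambda|=2\ell+2$, then $\dim W(D)=n-\rho-h$.
\end{lemma}

\begin{proof}
By Corollary \ref{critical}, the F-curves of degree zero are those satisfying (A). Consider the vectors $c\in\R^n$ with $c(I)=c(I^c)$ whenever $\lambda(I)=\ell+1$. They form a space of dimension $n-\rho$. Each determines a split function $f_c$, equal to $c(I)$ when $\lambda(I)\le\ell+1$. By \eqref{EF} and Lemma \ref{additive}, the map $c\mapsto E_{f_c}$ has image $W(D)$. If $f_c$ is a cut function, then by \eqref{w} only heavy pairs occur in it. Conversely, $o_{\{i,j\}}=f_{e_i+e_j}$ for each heavy pair. So the kernel has dimension $h$.
\end{proof}

The next two results produce further classes in $W(D)$ when $|\lambda|>2\ell+2$.

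\begin{proposition}\label{cases}
If $|\lambda|\ge2\ell+4$, then one of the following holds:
\begin{enumerate}
\item[(a)] $H_S\in W(D)$ for some even $S$ with $|S|\ge4$;
\item[(b)] $\lambda=(\ell^{n-4},(\ell/2)^4)$ and $n\ge7$;
\item[(c)] $\ell=2$ and $|Q|\ge6$;
\item[(d)] $\lambda=(\ell,\ell,k^{n-2})$ with $2k\le\ell$;
\item[(e)] $\ell\ge3$, $\lambda_2<\ell$ and $\lambda_2+\lambda_3\le\ell+1$.
\end{enumerate}
In case (c), $\D(2,\one_Q)\in W(D)$. In case (d), $\psi_1,\psi_2\in W(D)$.
\end{proposition}

\begin{proof}
\emph{Suppose that $\lambda_3+\lambda_4\ge\ell$.} Let $S=\{1,\dots,2k\}$, where $k\ge2$ is maximal with $\lambda_{2k-1}+\lambda_{2k}\ge\ell$. Put $m_i=\ell-\lambda_i$ for $i\in S$, and $m_i=\lambda_i$ otherwise. Then $m_i+m_j\le\ell$ for all $i\ne j$. Also $m_i<\ell$ for all $i$, since otherwise $\lambda=(\ell^n)$ with $n$ odd, and $r_\lambda=0$.

Let $I$ meet $S$ in an odd set, and put $M(I)=\max_{i\in I}m_i$. If $J\subset I$ is even, then $J\triangle(I\cap S)$ contains an element $j$. This element contributes $\ell-m_j$ to $\lambda^J(I)$. If $M(I)=0$, then $I$ is an odd subset of $P$. So in all cases $b(I)\ge\ell-M(I)>0$.

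If $H_S\notin W(D)$, there is an F-curve with four such legs and
\[
2\ell\ge\sum b(I)\ge4\ell-\sum M(I)\ge2\ell .
\]
This forces $b(I)=M(I)=\ell/2$ for each leg, so each leg contains a point of weight $\ell/2$. If $\ell\ge4$, then $b(I)<\ell_I$, so $b(I)=\lambda^J(I)$ for some $J$. All other points of the leg then have weight $\ell$. If $\ell=2$, then $|Q|$ is even and at least four. Hence either (c) holds or $\lambda=(\ell^{n-4},(\ell/2)^4)$. The latter falls under (b) for $n\ge7$, under (d) for $n=6$, and under (e) for $n=5$.

\emph{Suppose that $\lambda_3+\lambda_4<\ell$ and $\lambda_2+\lambda_3\ge\ell+2$.} Take $S=\{1,2,3,4\}$, and consider an F-curve with legs $I_j\ni j$. Write $b_j=b(I_j)$. For $j=3,4$, we have $b_j=\min(\ell_{I_j},\lambda(I_j))\ge\lambda_j$, with equality only if $I_j=\{j\}$. For $j=1,2$, a nonempty even $J\subset I_j$ contains an index $i\ge5$. So either $b_j=\lambda(I_j)$ or $b_j\ge\ell-\lambda_4$. All the $b_j$ are positive. If $H_S\notin W(D)$, then some such curve has $\sum b_j\le2\ell$.

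If $b_j=\lambda(I_j)$ for both $j=1,2$, then $b_3+b_4\le\ell-2$. This gives $\sum b_j=|\lambda|$, a contradiction. If it holds for exactly one of them, then $\sum b_j\ge(\ell-\lambda_4)+\lambda_2+\lambda_3+\lambda_4>2\ell$, again a contradiction. So it holds for neither, and
\[
2\ell\ge\sum b_j\ge2(\ell-\lambda_4)+\lambda_3+\lambda_4\ge2\ell .
\]
Equality forces $\lambda_3=\lambda_4\ge2$, $I_3=\{3\}$ and $I_4=\{4\}$. It also forces $b_j=\ell-\lambda_4<\ell_{I_j}$ for $j=1,2$. By \eqref{b}, each of $I_1,I_2$ is a pair with weights $\ell$ and $\lambda_4$. This is case (d).

\emph{Suppose that $\lambda_3+\lambda_4<\ell$ and $\lambda_2+\lambda_3\le\ell+1$.} Then $\ell\ge3$. If $\lambda_2=\ell$, we have (d) with $k=1$. Otherwise we have (e).

In case (c), an F-curve of degree zero either has a leg contained in $P$, or has $b=1$ on all four legs. In the second situation each leg meets $Q$ in an odd set. Either way $\D(2,\one_Q)$ has degree zero on it. In case (d), $\psi_1$ is nonzero only on F-curves with the leg $\{1\}$. By \eqref{b}, the four values of $b$ on such a curve are at least $\ell,\ell-k,k,k$. So $D$ is positive on it. The same applies to $\psi_2$.
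\end{proof}

\begin{lemma}\label{star}
Suppose that $|\lambda|\ge2\ell+4$, that (e) holds, and that $\lambda_1>1$. Then $W(D)$ contains a nonzero divisor $\D(\ell',\lambda')$ with $|\lambda'|=2\ell'+2$. If $\dim W(D)=1$, then $\lambda_1+\lambda_n\ge|\lambda|/2$.
\end{lemma}

\begin{proof}
Put $N=\{2,\dots,n\}$, and let $Y$ be the set of $j\in N$ for which $\{1,j\}$ is heavy. There are no other heavy pairs, and all points of weight one lie in $N\setminus Y$. By Corollary \ref{Fcurves}, an F-curve of degree zero satisfies (A), (B), or
\begin{enumerate}
\item[(C)] some leg contains $\{1,j\}$ with $j\in Y$.
\end{enumerate}
In case (B) we name the legs $\{i\},\{j\},K,L$, with $1\in L$.

Write $|\lambda|=2\ell+2s$, and put $\ell'=\ell+2s-2$ and $\lambda'=\lambda+(2s-2)e_1$. Each curve of type (A) or (C) has a leg of $\lambda'$-weight at least $\ell'+1$. So does each curve of type (B): take $L$ if $\lambda(L)\ge\ell+1$, and take $K$ if $\lambda(L)\le\ell-1$. The first assertion now follows from Corollary \ref{critical}.

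Next let $c\in\R^n$ vanish on $Y$ and take a common value $\gamma$ on the points of weight one. Put $\gamma=0$ if there are none. Define a split function by the following values on subsets $I\subset N$:
\[
f(I)=\begin{cases}
c(I)&\text{if $Y\not\subset I$ or $\lambda(I)\le\ell+1$},\\
\frac12|c|-\gamma&\text{if $Y\subset I$ and $\lambda(I)=\ell+2$},\\
c(I^c)&\text{if $Y\subset I$ and $\lambda(I)\ge\ell+3$}.
\end{cases}
\]
If $1\in I$ and $\lambda(I)\le\ell+1$, then $I^c\supset Y$ and $\lambda(I^c)\ge\ell+3$. Thus $f(I)=c(I)$ for all sets of weight at most $\ell+1$, and $E_f$ vanishes on curves of type (A). It vanishes on curves of type (C), because $f$ is additive on $N\setminus\{j\}$ for $j\in Y$. For type (B) we need
\[
f(K)+f(K\cup\{i,j\})=f(K\cup\{i\})+f(K\cup\{j\}).
\]
If $Y\subset K$ and $\lambda(K)=\ell+1$, both sides equal $|c|-2\gamma$. Otherwise all four values are given by the first line of the definition, or all by the third, and the identity is clear. So $E_f\in W(D)$.

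The map $c\mapsto E_f$ is injective. Indeed, if $f$ is a cut function, then by \eqref{w} only the coefficients $w_{1j}$ with $j\in Y$ can be nonzero. But $w_{1j}=f(\{j\})=0$, so $f=0$ and $c=0$.

If $Y\ne N$, the vectors $e_1$ and $\one_{N\setminus Y}$ give $\dim W(D)\ge2$. If $Y=N$, then $c=e_1$ gives $E_f=\psi_1$. So $\dim W(D)=1$ forces $D$ to be a multiple of $\psi_1$. Then $D|_v=0$ for the vertex $v$ whose legs are $\{1,n\}$ and singletons. It has at least four legs, none of them null. By Proposition \ref{curves},
\[
2\ell\ge b(v)=2\ell+|\lambda|-2(\lambda_1+\lambda_n).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{extremal}]
We first show that each condition is sufficient. Cases (1), (3) and (4) follow from Lemma \ref{GIT}, Lemma \ref{null} and Theorem \ref{ones}, respectively.

In case (2), let $j\ne1$, and let $v$ have legs $\{1,j\}$ and singletons. Then $b(v)\le2\ell+|\lambda|-2(\lambda_1+\lambda_j)\le2\ell$, so $D|_v=0$. By Lemma \ref{additive}, the normalized representative of a class in $W(D)$ is additive on every proper subset of $\{2,\dots,n\}$. After subtracting a multiple of the function that represents $\psi_1$, it is additive on the whole set. Its class is then zero by \eqref{EF}.

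In case (5) we have $|P|\ge3$. By Lemma \ref{null}, a class in $W(D)$ has the form $E=xH_Q+\sum_Rx_RH_{P\cup R}$, where $R\subset Q$ and $|R|\equiv|P|\bmod 2$. For each such $R$ we have $4-|R|\le|P|$. So there is an F-curve $F$ with one point $i\in Q$ in each leg, such that the leg of $i$ meets $P$ in an odd set exactly when $i\notin R$. Each leg has $b=\ell/2$, so $D\cdot F=0$. Hence $0=E\cdot F=x+x_R$, and $W(D)$ is spanned by the stated class.

Conversely, suppose that $\dim W(D)=1$. If $|\lambda|=2\ell+2$, Lemma \ref{GIT} gives (1). Otherwise we go through the cases of Proposition \ref{cases}, using that $D$ is positive on all interior curves of $\M_{0,n}$.

In case (a), $D$ is a multiple of $H_S$, so $S=[n]$ and $n\ge6$. If $Q\ne\emptyset$, then $|Q|\ge2$, and we can choose a pair $\{i,j\}$ that meets $Q$ without containing it. The vertex $v$ with legs $\{i,j\}$ and singletons has no null legs. So $D|_v$ is zero or positive on all interior curves. But $H_{[n]}|_v$ is nonzero and is pulled back by forgetting the leg $\{i,j\}$. This contradiction gives $Q=\emptyset$, which is (3).

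Case (b) is (5). In case (c), $D$ is a multiple of $\D(2,\one_Q)$, so $Q=[n]$ and we get (4). Case (d) cannot occur, since $\psi_1$ and $\psi_2$ are independent. In case (e), Lemma \ref{star} gives (2) if $\lambda_1>1$, and Theorem \ref{ones} gives (4) if $\lambda_1=1$.
\end{proof}

\section{Position of the divisors in the symmetric nef cone}\label{sec:sym}

We identify $\Nef(\M_{0,n}/S_n)$ with the cone of invariant nef classes, and write $\Sym D=\sum_{\sigma\in S_n}\sigma D$. Zero weights are now allowed. Put
\[
H=\Sym H_{[2\lfloor n/2\rfloor]},\qquad
\Psi_t=\Sym\D\big(n-t-1,(n+1-2t,1^{n-1})\big)\quad(2\le t\le\lfloor n/2\rfloor).
\]
For $n=2g+2$, the class $H$ is a multiple of $\D_1$, and $\Psi_{g+1}$ is a multiple of $\D_g$.

\begin{theorem}\label{symmetric}
Let $n\ge6$. The extremal rays of $\Nef(\M_{0,n}/S_n)$ that lie in the cone generated by all $\sL_2$ conformal blocks divisors are exactly those spanned by
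\begin{enumerate}
\item $\Psi_t$, for $2\le t\le(n-1)/5$;
\item $\D_1$, $\D_2$, $\D_{g-1}$ and $\D_g$, if $n=2g+2$;
\item $H$ and $\Psi_{(n-1)/2}$, if $n$ is odd.
\end{enumerate}
\end{theorem}

\subsection{The divisors $H$ and $\Psi_t$}
An invariant class is represented by a function $f(k)$ of $k=|I|$. This function is unique up to multiples of $k(n-k)$. Corollary \ref{critical} gives
\begin{equation}\label{Psi}
\Psi_t|_v=0\iff\text{all legs have size $\ge t$, or some leg has size $\ge n-t$}.
\end{equation}
For every other vertex, $\Psi_t|_v$ is positive on all interior curves.

\begin{proposition}\label{Psiext}
The class $H$ is extremal in the symmetric nef cone. The class $\Psi_t$ is extremal there if and only if $t=\lfloor n/2\rfloor$ or $n\ge5t+1$.
\end{proposition}

\begin{proof}
For even $n$, the assertion about $H$ is part of Theorem \ref{ones}. For odd $n$, the class $H$ vanishes on F-curves with three even legs. By \eqref{EF}, an invariant class in $W(H)$ is represented by a function that is a quadratic polynomial on the even integers in $[0,n-1]$. These values determine $f$, and $f(0)=0$. Modulo $k(n-k)$, one parameter remains.

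Proposition \ref{good} and Lemma \ref{descent} apply to $\Psi_t$. So its face in the symmetric cone spans $W(\Psi_t)^{S_n}$. By \eqref{Psi}, there are two conditions on $f$. It must be a quadratic polynomial on $\{0,\dots,t\}$, and it must satisfy
\begin{equation}\label{rel}
f(a)+f(b)+f(c)+f(a+b+c)=f(a+b)+f(a+c)+f(b+c)
\end{equation}
for $a,b,c\ge t$ with $a+b+c\le n-t$. Let $U$ be the space of solutions of \eqref{rel} on $\{t,\dots,n-t\}$ with $f(k)=f(n-k)$. Extending to $\{0,\dots,t\}$ adds one parameter, and dividing by $k(n-k)$ removes one. So the face has dimension $\dim U$.

If $n<4t$, there are no relations, and $\dim U=\lfloor n/2\rfloor-t+1$. If $4t\le n\le5t$, the function $\min(k,n-k,2t)+6t-n$ lies in $U$. Indeed, the four legs have size at most $2t$, and the sums of two lie in $[2t,n-2t]$. This function is affine on $[t,2t]$, so it is not a multiple of $k(n-k)$. Hence $\dim U\ge2$.

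Finally let $n\ge5t+1$. Taking differences of \eqref{rel} in $a$ and in $b$ gives $\Delta^2f(a+b+c)=\Delta^2f(a+b)$ for $a+b+c\le n-t-2$. After subtracting a multiple of $k(n-k)$, the function $f$ is therefore affine on $[3t,n-t]$ and on $[2t,n-2t]$. By symmetry it is affine on $[t,n-3t]$ and constant on $[2t,n-2t]$. These two intervals share the points $2t$ and $2t+1$. So $f$ is constant, and \eqref{rel} forces $f=0$. Hence $\dim U=1$.
\end{proof}

\subsection{No other rays occur}
We use the following consequence of the rigidity lemma. If $D$ and $E$ are semiample, and $E\cdot C>0$ implies $D\cdot C>0$ for every irreducible curve $C$, then $E\in\Face(D)$. We think of the summands of $\Sym D$ as the possible placements of the weights on the marked points.

\begin{lemma}\label{symH}
If $D=H_S$, or if $D=\D(2,(2^{m-4},1^4,0^{n-m}))$ with $m\ge7$, then $H\in\Face(\Sym D)$.
\end{lemma}

\begin{proof}
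Suppose that $H\cdot C>0$. Then the general tree of $C$ has a vertex $v$ with four legs whose cross-ratio varies, all of which meet some set $S_0$ of size $2\lfloor n/2\rfloor$ in odd sets. We may remove from $S_0$ two points in one of these legs, or two points outside all four. Repeating this gives a set $S$ of any even size $k$, with $4\le k\le n$, that meets the four legs in odd sets. Then $H_S\cdot C>0$, which settles the first case.

In the second case, take $k\in\{m-1,m\}$ even, so that $k\ge6$. Choose $R\subset S$ of size $k-m+4$, containing either two points of one of the four legs or a point outside them. If $|R|=4$, put $Q=R$. If $|R|=3$, let $Q$ be $R$ together with a point outside $S$. Then $Q$ misses one of the four legs.

The vector $\one_S+\one_{S\triangle Q}$ is a placement of the weights. Let $\mu$ be the sum of the indicator vectors of the legs meeting $S$ oddly and of the legs meeting $S\triangle Q$ oddly. By Lemma \ref{rank}, $\mu$ is admissible and $r_\mu>0$. The leg missed by $Q$ is counted twice, so $|\mu|\ge6$. Proposition \ref{interior} gives $\Sym D\cdot C>0$.
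\end{proof}

\begin{lemma}\label{symGIT}
If $D=\D(\ell,\lambda)\neq0$ and $|\lambda|=2\ell+2$, then $\Psi_t\in\Face(\Sym D)$ for some $t$.
\end{lemma}

\begin{proof}
Order the weights decreasingly, so that $\lambda_4>0$. Let $t_0\ge2$ be the least integer such that $\lambda_1$ and the $t_0-1$ smallest weights have sum at least $\ell+1$. Put $t=\min(t_0,\lfloor n/2\rfloor)$.

Suppose that $\Psi_t\cdot C>0$. By \eqref{Psi}, the curve $C$ has varying moduli at a vertex with a leg $I_1$ of size less than $t$ and with all legs of size less than $n-t$. Choose legs $I_2,I_3,I_4$ so that the cross-ratio of these four legs varies. For $j\le4$, place $\lambda_j$ at a fixed point of $I_j$. By Corollary \ref{critical}, it suffices to place the other weights so that every leg has weight at most $\ell$.

Suppose that each such placement has a leg of weight at least $\ell+1$. This leg is unique. Exchanging two of $\lambda_5,\dots,\lambda_n$ cannot change it from $L$ to a different leg $L'$. For then $L$ and $L'$ would together carry weight at least $2\ell+2-\lambda_5$, while the other legs carry at least $\lambda_3+\lambda_4>\lambda_5$. So the same leg $L$ occurs for all placements.

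Fill the free points of $L$ with the smallest weights. If $|L|<t_0$, its weight is at most $\ell$ by the definition of $t_0$. This covers the case $L=I_1$ and the case $t_0>\lfloor n/2\rfloor$. In the remaining case $t=t_0$ and $L$ does not carry $\lambda_1$. Its weight is then at most
\[
\lambda_2+\dots+\lambda_{n-t}\le\ell+1-\lambda_{n-t+1}\le\ell,
\]
because $\lambda_{n-t+1}\ge\lambda_{n-t+2}>0$ by the minimality of $t_0$. This is a contradiction.
\end{proof}

\begin{lemma}\label{symones}
If $D=\D(\ell,(1^m,0^{n-m}))$ with $\ell\ge2$, $m$ even and $2\ell+4\le m<n$, then $\Psi_{\lfloor n/2\rfloor}\in\Face(\Sym D)$.
\end{lemma}

\begin{proof}
Suppose that $\Psi_{\lfloor n/2\rfloor}\cdot C>0$. Then there is a vertex with all legs of size less than $n/2$, and with four distinguished legs whose cross-ratio varies on $C$. Remove points one at a time, from a largest leg if it has at least two points, and from an undistinguished leg otherwise. This keeps the distinguished legs nonempty and keeps every leg smaller than half the total. Stop when $m+1$ points remain. Each leg then has at most $m/2$ points.

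Since $m\ge8$, there are two different legs from which a further point can be removed without emptying a distinguished leg. This gives two placements of the weights. By Proposition \ref{curves}, applied on the support, it suffices to show that $b(v)>2\ell$ for one of them.

Suppose that a placement has $b(v)\le2\ell$. If at most one leg had more than $\ell$ points, we would have $b(v)\ge m/2+\ell-1>2\ell$. So at least two legs have more than $\ell$ points. It follows that only the distinguished legs are nonempty, and that their values of $b$ are $\ell-1,\ell-1,1,1$. Their sizes therefore lie in $\{1\}\cup\{\ell+1,\ell+3,\dots\}$. This set contains no two consecutive integers. Our two placements differ by moving one point to another leg, so they cannot both have this form.
\end{proof}

\begin{proof}[Proof of Theorem \ref{symmetric}]
The listed classes are extremal by Theorem \ref{ones} and Proposition \ref{Psiext}. Conversely, suppose that an extremal ray contains a nonzero sum of $\sL_2$ divisors with positive coefficients. Symmetrizing shows that it is spanned by $\Sym D$ for a single $\sL_2$ divisor $D$. We may replace $D$ by any nonzero class in $\Face(D)$.

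If only four weights are nonzero, $D$ is a multiple of some $H_S$. Otherwise apply Theorem \ref{face}, Proposition \ref{cases} and Lemma \ref{star} on the support of the weights. Note that $\psi_1$ on $\M_{0,m}$ is a multiple of $\D(m-3,(m-3,1^{m-1}))$, and that the ray in case (b) does not depend on $\ell$; both facts follow from Theorem \ref{extremal}. We may therefore assume that $D$ is one of the $\D_\ell$ or one of the divisors in Lemmas \ref{symH}, \ref{symGIT} and \ref{symones}. By those lemmas, the ray is spanned by some $\D_\ell$, by $H$, or by some $\Psi_t$. Theorem \ref{ones} and Proposition \ref{Psiext} now give the stated list.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AGS} V. Alexeev, A. Gibney and D. Swinarski, \emph{Conformal blocks divisors on $\M_{0,n}$ from $\sL_2$}, arXiv:1011.6659. Published as \emph{Higher-level $\sL_2$ conformal blocks divisors on $\M_{0,n}$}, Proc. Edinb. Math. Soc. \textbf{57} (2014).

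\bibitem{AS} V. Alexeev and D. Swinarski, \emph{Nef divisors on $\M_{0,n}$ from GIT}, arXiv:0812.0778.

\bibitem{Choi} D. Choi, \emph{Line bundles on contractions of $\M_{0,n}$ via coinvariant divisors}, arXiv:2404.10860.

\bibitem{Fakh} N. Fakhruddin, \emph{Chern classes of conformal blocks}, Contemp. Math. \textbf{564} (2012), 145--176.

\bibitem{False} \emph{The F-conjecture is false}, preprint, arXiv:2612.44920.

\bibitem{Fed} M. Fedorchuk, \emph{Semiampleness criteria for divisors on $\M_{0,n}$}, arXiv:1407.7839.

\bibitem{GJMS} A. Gibney, D. Jensen, H.-B. Moon and D. Swinarski, \emph{Veronese quotient models of $\M_{0,n}$ and conformal blocks}, Michigan Math. J. \textbf{62} (2013), 721--751.

\bibitem{GKM} A. Gibney, S. Keel and I. Morrison, \emph{Towards the ample cone of $\M_{g,n}$}, J. Amer. Math. Soc. \textbf{15} (2002), 273--294.

\bibitem{Keel} S. Keel, \emph{Intersection theory of moduli space of stable $n$-pointed curves of genus zero}, Trans. Amer. Math. Soc. \textbf{330} (1992), 545--574.

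\bibitem{LV} E. Looijenga and A. Varchenko, \emph{Unitarity of $\mathrm{SL}(2)$-conformal blocks in genus zero}, arXiv:0810.4310.

\bibitem{Manon} C. Manon, \emph{The algebra of conformal blocks}, arXiv:0910.0577.

\bibitem{RW} J. Rasmussen and M. Walton, \emph{Fusion multiplicities as polytope volumes: $N$-point and higher-genus $su(2)$ fusion}, Nuclear Phys. B \textbf{620} (2002), 537--550.

\bibitem{Sw} D. Swinarski, \emph{$\sL_2$ conformal block divisors and the nef cone of $\M_{0,n}$}, arXiv:1107.5331.

\end{thebibliography}

\end{document}
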